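\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pd}{\partial}

\title[Poles of the ancestors along the caustic]
{Poles of the total ancestor potential along the caustic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em 2020 Math. Subj. Class.} 53D45, 14N35, 14H10}
\thanks{{\em Key words and phrases:} Frobenius structure, caustic,
Givental's formula, cohomological field theory}

\begin{document}

\begin{abstract}
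Milanov proved that the total ancestor potential of an isolated
singularity is analytic at non-semisimple points. For a general
generically semi-simple Frobenius manifold, Janda conjectured that the
only obstruction to an analytic higher genus theory lies in genus $1$.
We disprove this conjecture and show that no finite set of genera
suffices: for every $h\geq 2$ we construct a Frobenius manifold whose
Givental theory is analytic in all genera below $h$ and has a pole in
genus $h$. For quasi-homogeneous caustics we also give a sharp lower
bound for the genus of the first pole. It implies that for such
caustics the genus-$1$ test is sufficient unless the conformal
dimension lies in $[2,3)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $B$ be a Frobenius manifold of dimension $N$ with an Euler vector
field, and suppose that the set $B_{\rm ss}$ of semi-simple points is
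dense. Givental \cite{G1,G2} attached to each $t\in B_{\rm ss}$ a total
ancestor potential $\A_t$. Its coefficients are integrals of classes
$\Omega^t_{g,n}$ on the moduli spaces of stable curves, and by
Teleman's theorem \cite{Te} these classes form the only homogeneous
cohomological field theory (CohFT) with the given genus-$0$ part. The
ingredients of Givental's formula have poles along the {\em caustic}
$B\setminus B_{\rm ss}$. The basic problem is to decide when these
poles cancel, so that the higher genus theory exists at the
non-semisimple points too.

Givental conjectured that they cancel for the Frobenius manifold of an
isolated singularity, and Milanov \cite{Mi} proved this. His argument
is an induction whose only serious initial case is genus $1$, where it
uses Hertling's theorem \cite{He} on the analyticity of the genus-$1$
potential, or $G$-function. This suggests that genus $1$ controls
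everything. Janda studied the problem for general Frobenius manifolds
and made the suggestion precise (\cite{J}, Conjecture 3.6.1): {\em a
generically semi-simple Frobenius manifold on which $dG$ is holomorphic
underlies a convergent CohFT.} Our main result is that the conjecture
is false, and that it remains false if genus $1$ is replaced by any
finite range of genera.

\begin{theorem}\label{t1}
For every integer $h\geq 2$ there is a Frobenius structure with an
Euler vector field on a polydisc $B$ centered at $0$, whose caustic is
a hyperplane through $0$, such that the following hold.
\begin{enumerate}
\item[(a)] The classes $\Omega^t_{g,n}$ extend analytically to $B$ for
all $g<h$ and all $n$. In particular, so do $dG$ and the terms of
genus $<h$ in $\log\A_t$.
\item[(b)] The genus-$h$ potential $F^{(h)}$ has a pole along the
caustic.
\item[(c)] No neighborhood of $0$ in $B$ underlies a convergent CohFT,
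homogeneous or not.
\end{enumerate}
\end{theorem}

The examples belong to the following class, for which we can also say
when genus $1$ does suffice.

\begin{definition}\label{conical}
A Frobenius structure on a polydisc $B$ centered at the origin of flat
coordinates $\tau_1,\dots,\tau_N$ is called {\em conical of weight $w$},
where $0<w<1$, if $\pd/\pd\tau_1$ is the unit, the Euler vector field is
\begin{equation}\label{euler}
E=\sum_{i=1}^N(1-d_i)\tau_i\frac{\pd}{\pd\tau_i},\qquad
d_1=0,\quad d_2=1-w,\quad d_i\geq 1\ \ (i\geq 3),
\end{equation}
and the caustic is the hyperplane $\tau_2=0$.
\end{definition}

The dihedral Frobenius manifolds are conical, and so are the generic
$3$-dimensional ones attached to the Chazy equation (\cite{Du},
Appendix C). We denote the conformal dimension by $d$.

\begin{theorem}\label{t2}
Let $B$ be conical of weight $w$.
\begin{enumerate}
\item[(a)] The genus-$1$ part of $\log\A_t$ extends analytically to $B$
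if and only if $dG$ does, and this happens if and only if
\begin{equation}\label{variance}
\sum_{i=1}^N\Big(d_i-\frac d2\Big)^2=\frac{Nd}{12}.
\end{equation}
\item[(b)] For $g\geq 2$, the genus-$g$ part of $\log \A_t$ extends
analytically whenever
\begin{equation}\label{bound}
(3-d)(g-1)<w.
\end{equation}
\item[(c)] If \eqref{variance} holds and $w\leq 1/2$, then the classes
$\Omega^t_{g,n}$ extend analytically for all $g\geq0$ satisfying
\eqref{bound} and all $n$.
\item[(d)] If $d\notin[2,3)$, then $\A_t$ extends analytically in all
genera if and only if \eqref{variance} holds.
\end{enumerate}
\end{theorem}

In the examples of Theorem \ref{t1} we have $(3-d)(h-1)=w$, so the
bound \eqref{bound} is sharp in every genus. Identity \eqref{variance}
is the one that Hertling \cite{He} deduced from the analyticity of $G$
for quasi-homogeneous singularities.

The results of \cite{Mi} and \cite{J} are based on the local model
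$A_2\times A_1^{N-2}$, in which exactly two idempotents collide at a
generic point of the caustic. In a conical manifold all $N$ idempotents
collide along the whole caustic. Since our examples are homogeneous,
Theorem \ref{t1} also shows that the extension statement for
homogeneous Frobenius manifolds in \cite{J}, Section 3.6, needs a
hypothesis on the local type of the caustic. We do not obtain a
criterion for arbitrary caustics, and for $2\leq d<3$ we do not
determine which conical manifolds are analytic in all genera.

Theorem \ref{t2} comes from homogeneity: on a conical manifold a
single-valued function can have a pole only if its weight is at most
$-w$. For Theorem \ref{t1} we start from a semi-simple point at which
$E$ is an eigenvector of the grading operator, and create the caustic
by following the Euler flow. A cyclic symmetry of order $h-1$ makes the
result single-valued. To see that $F^{(h)}\neq 0$, we let the norms of
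some idempotents tend to $0$. Givental's formula is then dominated by
the intersection numbers that govern the Painlev\'e I limit of the
Witten--Kontsevich tau-function, studied by Itzykson and Zuber
\cite{IZ}.

\section{Frobenius structures}

We refer to \cite{Du,He} for the general theory.

\subsection{Initial data}
We write $(\ ,\ )$ for the metric, $\bullet$ for the multiplication and
$\one$ for the flat unit, and identify all tangent spaces with one
vector space $H$ by means of the Levi--Civita connection $\nabla$. The
operator $U=E\bullet$ is symmetric, the grading operator
\[
\mu=1-\frac d2-\nabla E
\]
is skew-symmetric, and $\mu\one=-\frac d2\one$. If $E$ has the form
\eqref{euler}, we write $v_i\in H$ for the vector field
$\pd_i=\pd/\pd\tau_i$. Then $\mu v_i=(d_i-\frac d2)v_i$, and the list
of degrees is invariant under $d_i\mapsto d-d_i$.

We will use the following form of Dubrovin's reconstruction theorem
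(\cite{Du}, Lecture 3; see also \cite{HM}, Theorem 4.5).

\begin{theorem}\label{init}
Let $H$ be a vector space with a non-degenerate symmetric pairing, $U$
a symmetric operator with distinct eigenvalues, and $\mu$ a
skew-symmetric operator. Let $\one$ be a cyclic vector for $U$ with
$\mu\one=-\frac d2\one$. Then there is a germ of a semi-simple
Frobenius manifold of conformal dimension $d$ which has these data at
its base point. It is unique up to an isomorphism inducing the identity
on $H$.
\end{theorem}

\subsection{Homogeneous functions}
Let $B$ be a polydisc with the vector field \eqref{euler}. Put
$x=\tau_2$ and $\tau'=(\tau_3,\dots,\tau_N)$. We say that a function
$f$ has {\em weight} $\omega$ if $\pd_1f=0$ and $Ef=\omega f$.

\begin{lemma}\label{weight}
Let $f$ be holomorphic on $B\setminus\{x=0\}$ and of weight $\omega$.
If $\omega>-w$, then $f$ extends analytically to $B$. If $\omega>0$,
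then the extension vanishes at $x=0$.
\end{lemma}
\begin{proof}
Expand $f$ in a Laurent series in $x$ and a Taylor series in $\tau'$.
A monomial $x^l\tau'^{\alpha}$ can occur only if
$lw=\omega+\sum_{i\geq3}\alpha_i(d_i-1)$. Thus the integer $l$ is at
least $\omega/w$.
\end{proof}

If $B$ is a Frobenius manifold, the structure constant
$c_{ijk}=(v_i\bullet v_j,v_k)$ has weight $d_i+d_j+d_k-d$. By the
lemma, at $x=0$ the product $v_i\bullet v_j$ lies in the span of the
basis vectors of degree at least $d_i+d_j$. Hence $v_2,\dots,v_N$ are
nilpotent, and
\begin{equation}\label{local}
\text{the Frobenius algebra is local at every point with } x=0.
\end{equation}

\section{Givental's higher genus theory}

The facts collected in this section are due to Givental \cite{G1,G2}
and Teleman \cite{Te}. We use the conventions of \cite{PPZ}; see also
\cite{J}.

\subsection{The total ancestor potential}
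A {\em convergent CohFT} on a Frobenius manifold is a holomorphic
family of CohFTs with unit
\[
\Omega^t_{g,n}\colon H^{\otimes n}\to H^*(\Mb_{g,n};\C),
\qquad 2g-2+n>0,
\]
such that $\Omega^t_{0,3}(v_i,v_j,v_k)=c_{ijk}(t)$ and
\begin{equation}\label{shift}
\pd_j\,\Omega^t_{g,n}(v_{i_1},\dots,v_{i_n})=
\pi_*\,\Omega^t_{g,n+1}(v_{i_1},\dots,v_{i_n},v_j),
\end{equation}
where $\pi$ forgets the last point. The CohFT axioms say that the
classes are symmetric, that their pull-backs to the boundary divisors
are obtained by contracting with the metric, and that inserting $\one$
amounts to applying $\pi^*$.

Givental's formula defines a convergent CohFT on $B_{\rm ss}$, which
from now on we denote by $\Omega^t$. It is single-valued, takes values
in even cohomology, and is homogeneous. In the conical case the latter
means that the component of $\Omega^t_{g,n}(v_{i_1},\dots,v_{i_n})$ in
complex dimension $j$, i.e., in $H^{2(3g-3+n-j)}$, has weight
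\begin{equation}\label{hom}
(d-3)(g-1)+j+\sum_{a=1}^n(d_{i_a}-1).
\end{equation}
The genus-$g$ part of $\log\A_t$ is the generating series of the
correlators
\[
\langle v_{i_1}\psi^{k_1},\dots,v_{i_n}\psi^{k_n}\rangle_{g,n}
=\int_{\Mb_{g,n}}\Omega^t_{g,n}(v_{i_1},\dots,v_{i_n})\,
\psi_1^{k_1}\cdots\psi_n^{k_n}.
\]
For $g\geq2$ put $F^{(g)}=\langle\ \rangle_{g,0}$. In genus $1$ we have
$\langle v_i\rangle_{1,1}=\pd_iG$, and by a theorem of Dubrovin and
Zhang \cite{DZ}
\begin{equation}\label{EG}
\pd_1G=0,\qquad E(G)=\gamma:=\frac{Nd}{48}-\frac14\operatorname{Tr}\mu^2 .
\end{equation}

\subsection{The sum over graphs}\label{graphs}
At a semi-simple point let $e_1,\dots,e_N$ be an orthonormal basis
consisting of multiples of the idempotents, and write
$\one=\sum_i\rho_ie_i$. In this basis $U$ is diagonal, with the
canonical coordinates $u_i$ as entries. Givental's formula involves a
series of matrices $R(z)=1+R_1z+\cdots$, and
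\begin{equation}\label{scaling}
E(\rho_i)=-\frac d2\rho_i,\qquad E(R_k)=-kR_k .
\end{equation}
If the $u_i$ are distinct, $R$ is determined by the recursion
\begin{equation}\label{Rrec}
[R_{k+1},U]=(k+\mu)R_k,\qquad k\geq0 .
\end{equation}
In particular, for fixed $U$ the entries of $R_k$ are polynomials in
the entries of $\mu$. Put
\[
T(z)=z\big(\one-R(z)^{-1}\one\big)=z^2R_1\one+\cdots=\sum_iT^i(z)e_i .
\]

The potential $F^{(g)}$ is a finite sum over stable graphs $\Gamma$ of
genus $g$ whose vertices are labeled by $1,\dots,N$, taken with weights
$1/|\mathrm{Aut}\,\Gamma|$. An edge joining vertices with labels $i$
and $j$ carries the $(i,j)$-entry of
\[
\frac{1-R(\psi')^{-1}\,\big(R(\psi'')^{-1}\big)^{T}}{\psi'+\psi''},
\]
where $\psi',\psi''$ are the cotangent classes of its two half-edges. A
vertex of genus $g'$, valence $n'$ and label $i$ assigns to a monomial
$\Psi$ in the cotangent classes of its half-edges the number
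\begin{equation}\label{vertex}
\sum_{l\geq0}\frac{\rho_i^{\,2-2g'-n'-l}}{l!}\int_{\Mb_{g',n'+l}}
\Psi\cdot T^i(\psi_{n'+1})\cdots T^i(\psi_{n'+l}).
\end{equation}
Since $T=O(z^2)$, only $l\leq 3g'-3+n'$ contributes. Denote the whole
sum by $\Phi_g(\rho,R)$. Counting powers gives
\begin{equation}\label{Phi}
\Phi_g\big(a\rho,R(bz)\big)=a^{2-2g}\,b^{3g-3}\,\Phi_g\big(\rho,R(z)\big).
\end{equation}

Finally, we need Teleman's classification without the assumption of
homogeneity (\cite{Te}, Section 8). On a simply connected open subset
of $B_{\rm ss}$, every convergent CohFT with the given Frobenius
structure is given by Givental's formula with $R(z)$ replaced by
\begin{equation}\label{twist}
R(z)\exp\Big(\sum_{k\geq1}a_kz^{2k-1}\Big),
\end{equation}
where the $a_k$ are constant diagonal matrices.

\section{The ancestors of a conical Frobenius manifold}

In this section $B$ is conical of weight $w$, and {\em analytic} means
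extending analytically to $B$.

\subsection{The correlators}

\begin{lemma}\label{Glemma}
The form $dG-\dfrac{\gamma}{w}\dfrac{dx}{x}$ is analytic.
\end{lemma}
\begin{proof}
The function $\pd_iG$ has weight $d_i-1$. By Lemma \ref{weight} it is
analytic for $i\geq3$, and divisible by $x$ if $d_i>1$. The claim now
follows from \eqref{EG}, which reads
\[
wx\,\pd_2G=\gamma+\sum_{i\geq3}(d_i-1)\tau_i\,\pd_iG. \qedhere
\]
\end{proof}

\begin{lemma}\label{corr}
All correlators of genus $g$ are analytic in each of the following
cases: $g=0$; $g=1$ and $\gamma=0$; $g\geq2$ and \eqref{bound} holds.
\end{lemma}
\begin{proof}
Fix $g$ and argue by induction on the number of insertions. The
correlators with $(g,n)=(0,3)$ are analytic, and so are the
$\langle v_i\rangle_{1,1}$ when $\gamma=0$, by Lemma \ref{Glemma}.

Suppose that all exponents $k_a$ are positive; this includes the case
$n=0$. In genus $0$ the correlator vanishes for dimension reasons. For
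$g\geq1$ its weight is, by \eqref{hom},
\[
(d-3)(g-1)+\sum_a(d_{i_a}+k_a-1)\geq(d-3)(g-1)>-w,
\]
so Lemma \ref{weight} applies.

In the remaining cases one of the insertions has no $\psi$-class and
the corresponding point can be forgotten. For $k\geq 1$ we have
$\psi_a^k=\pi^*\psi_a^k+(s_a)_*\psi_a^{k-1}$, where $s_a$ is the $a$-th
section of $\pi$. Together with \eqref{shift} this gives
\begin{multline*}
\langle v_{i_1}\psi^{k_1},\dots,v_{i_n}\psi^{k_n},v_j\rangle_{g,n+1}
=\pd_j\langle v_{i_1}\psi^{k_1},\dots,v_{i_n}\psi^{k_n}\rangle_{g,n}\\
+\sum_{a:\,k_a>0}
\langle\dots,(v_j\bullet v_{i_a})\psi^{k_a-1},\dots\rangle_{g,n}.
\end{multline*}
The right-hand side is analytic by the inductive hypothesis.
\end{proof}

\subsection{Classes of small degree}
To pass from correlators to classes we need the following lemma. The
argument for $g\geq2$ is a standard one in the study of the pure
cohomology of $\M_{g,n}$; compare \cite{CLP}.

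\begin{lemma}\label{span}
Let $j>0$, and suppose that $g\leq1$ or that $2j<n$. Then
$H^{2j}(\Mb_{g,n})$ is spanned by push-forwards along the gluing maps
of the boundary divisors and by pull-backs along the maps forgetting
one point.
\end{lemma}
\begin{proof}
For $g\leq1$ the even cohomology is spanned by classes of strata, by
Keel \cite{Ke} and Petersen \cite{Pe}. Let $g\geq2$ and $r=2j<n$.

Let $q\colon\mathcal C\to\M_g$ be the universal curve and
$\mathcal C^n$ its $n$-th fiber power. Choose a decomposition
$Rq_*\Q\cong\bigoplus_{i=0}^2R^iq_*\Q[-i]$ in which the summand with
$i=0$ is embedded by the natural map. The K\"unneth formula gives
\[
H^r(\mathcal C^n)=\bigoplus_{i_1,\dots,i_n}
H^{r-i_1-\dots-i_n}\big(\M_g;\,
R^{i_1}q_*\Q\otimes\dots\otimes R^{i_n}q_*\Q\big).
\]
Since $r<n$, each non-zero summand has some $i_a=0$, so it is pulled
back along the projection omitting the $a$-th factor. Thus the sum of
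the pull-backs $H^r(\mathcal C^{n-1})^{\oplus n}\to H^r(\mathcal C^n)$
is onto.

We now use mixed Hodge theory \cite{De}. By strictness, this map is
onto on the lowest weight parts $W_rH^r$. Restriction from a smooth
Deligne--Mumford stack to an open substack is also onto on $W_rH^r$.
Applying this to $\M_{g,n}\subset\mathcal C^n$ and to
$\M_{g,n-1}\subset\Mb_{g,n-1}$, we see that $W_rH^r(\M_{g,n})$ is
spanned by pull-backs from $\Mb_{g,n-1}$. Finally, the kernel of
$H^r(\Mb_{g,n})\to W_rH^r(\M_{g,n})$ is spanned by the push-forwards
along the gluing maps.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Identity \eqref{variance} says that $\gamma=0$. Parts (a) and (b)
therefore follow from Lemmas \ref{Glemma} and \ref{corr}.

We prove (c) by induction on $(g,n)$ in lexicographical order. Note
that \eqref{bound} for $g$ implies \eqref{bound} for all smaller
positive genera, so Lemma \ref{corr} applies in every genus $\leq g$.
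Consider the component of $\Omega^t_{g,n}(v_{i_1},\dots,v_{i_n})$ in
dimension $j$. If $j=0$, it is determined by its integral, which is
analytic by Lemma \ref{corr}. Let $j>0$.

Suppose first that $g\leq1$ or $2j<n$. It is enough to pair the
component with the classes in Lemma \ref{span}. The pairing with a
push-forward from the boundary is analytic by the gluing axioms and the
inductive hypothesis. The pairing with a pull-back is analytic by the
projection formula, equation \eqref{shift} and the inductive
hypothesis.

Suppose now that $g\geq2$ and $2j\geq n$. If one of the insertions is
$\one$, we use the unit axiom and the inductive hypothesis. Otherwise
$d_{i_a}-1\geq-w\geq-1/2$ for all $a$. The weight \eqref{hom} is then
at least $(d-3)(g-1)>-w$, and Lemma \ref{weight} applies. This proves
(c).

In (d) the necessity of \eqref{variance} is part of (a), and for
$d\geq3$ the sufficiency follows from Lemma \ref{corr}. Let $d<2$ and
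assume \eqref{variance}. If $d_i\geq1$, then $d-d_i<1$. Only two
degrees are smaller than $1$, so $N\leq4$. If $N\geq3$, then $d\geq1$,
and the left-hand side of \eqref{variance} is at least
$d^2/2>d/3\geq Nd/12$, which is impossible. Thus $N=2$, and
\eqref{variance} gives $d=1/3$. Up to scaling the metric, $B$ is the
Frobenius manifold of the $A_2$-singularity, whose total ancestor
potential is analytic by \cite{Mi}.
\qed

\section{Frobenius manifolds with a pole in a given genus}

Fix an integer $m\geq1$, which will be $h-1$, and put
\[
\zeta=e^{2\pi\sqrt{-1}/m},\qquad \nu=48m^4,\qquad N=2\nu .
\]
Let $L\equiv1\pmod m$ be a sufficiently large integer, let $D$ be
$3L-1$ or $3L$, and put
\[
d=\frac DL,\qquad w=\frac mL .
\]
Theorem \ref{t1} uses $D=3L-1$. The other value gives examples which
are analytic in all genera.

\subsection{The spectrum}

\begin{lemma}\label{spectrum}
There are integers $k_1,\dots,k_N$ with the following properties:
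\begin{enumerate}
\item $k_1=0$, $k_2=L-m$, and $k_i\geq L+3m$ for $i\geq3$;
\item $k_{\nu+i}=D-k_i$ for $1\leq i\leq\nu$;
\item every residue modulo $m$ occurs $N/m$ times;
\item the numbers $d_i=k_i/L$ satisfy \eqref{variance}.
\end{enumerate}
\end{lemma}
\begin{proof}
We choose $k_1,\dots,k_\nu$ and define the rest by (2). Property (4)
becomes
\[
S:=\sum_{i=1}^\nu(2k_i-D)^2=\frac{\nu DL}{3}.
\]
Put $M=2m^2$, so that $\nu=12M^2$. As a first approximation take
$k_1=0$, $k_2=L-m$ and $k_3=\dots=k_{11}=\lfloor D/2\rfloor$. Choose
$k_{12},\dots,k_\nu$ in the interval $[L+3m,L+3m+M)$ so that every
residue modulo $M$ occurs exactly $12M$ times among $k_1,\dots,k_\nu$.
This is possible because $12M>11$.

The residue of $(2k-D)^2$ modulo $4M$ depends only on $k$ modulo $M$.
Hence $S$ is divisible by $4M=8m^2$, and so is $\nu DL/3$. As
$L\to\infty$ we have $S=(9+1+\nu-11)L^2+O(L)$, so that
\[
\frac{\nu DL}3-S=L^2+O(L)>0 .
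\]
By Lagrange's theorem this difference is $8m^2(n_1^2+\dots+n_4^2)$ for
some integers $n_a\geq0$, and $mn_a\leq L/\sqrt8+O(1)$. Split
$k_3,\dots,k_{10}$ into four pairs, and replace the $a$-th pair $(k,k)$
by $(k+mn_a,k-mn_a)$. This increases $S$ by $8m^2n_a^2$ and preserves
the residues modulo $m$, so (3) and (4) hold. Since $1/\sqrt8<1/2$, all
of $k_3,\dots,k_\nu$ lie in $[L+3m,D-L-3m]$ for large $L$, which gives
(1).
\end{proof}

\subsection{A family of initial data}
Let $Z_1,Z_2\subset\C\setminus\{0\}$ be disjoint sets of $\nu$ points
each, both invariant under multiplication by $\zeta$. Let $H$ be the
space of functions on $Z=Z_1\cup Z_2$, with
\[
(f,f')=\sum_{u\in Z}u^{-D}f(u)f'(u),\qquad (Uf)(u)=uf(u).
\]
It is graded by $\Z/m$, with components
$H_j=\{f: f(\zeta u)=\zeta^jf(u)\}$ of dimension $N/m$. The metric
pairs $H_j$ with $H_{D-j}$, and $UH_j\subset H_{j+1}$.

We call a pair $(\mu,f)$, consisting of a skew-symmetric operator and a
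vector, {\em admissible} if $(U^3f,f)=0$ and $H$ has a basis
$v_1,\dots,v_N$ such that
\[
v_1=f,\qquad v_2=Uf/w,\qquad v_i\in H_{k_i},\qquad
\mu v_i=\Big(d_i-\frac d2\Big)v_i .
\]
We will construct a two-parameter family of admissible pairs.

Choose $r$ with $0\leq r<m$ and $D+r+1\equiv0\pmod m$. For $a=1,2$ the
polynomial $P_a(u)=\prod_{v\in Z_a}(u-v)$ is a polynomial in $u^m$.
Hence there is $f_a\in H_0$, with support exactly $Z_a$, such that
\[
f_a(u)^2=\frac{u^{D+r}}{P_a'(u)},\qquad u\in Z_a .
\]
Since $r+3\leq\nu-2$, the residue theorem and the expansion in partial
fractions give
\begin{gather}
(U^jf_a,f_a)=0\qquad(0\leq j\leq3),\label{moments}\\
\sum_{v\in Z_1}\frac{v^{-D}f_1(v)^2}{u-v}=\frac{u^r}{P_1(u)} .
\label{cauchy}
\end{gather}

In particular, $f_1$ and $Uf_1$ span an isotropic plane. Choose
$\phi_0\in H_D$ and $\phi_1\in H_{D-1}$, supported on $Z_1$, with
$(\phi_i,U^jf_1)=\delta_{ij}$ for $i,j\in\{0,1\}$. Subtracting
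$\frac12\sum_j(\phi_i,\phi_j)U^jf_1$ from $\phi_i$, we may assume that
$(\phi_i,\phi_j)=0$. Put
\[
v_1=f_1,\qquad v_2=Uf_1/w,\qquad v_{\nu+1}=\phi_0,\qquad
v_{\nu+2}=w\phi_1 .
\]
The orthogonal complement of these four vectors is graded and
non-degenerate. By Lemma \ref{spectrum}(3), the dimension of its
component of degree $j$ is the number of remaining indices $i$ with
$k_i\equiv j$. We can therefore complete the four vectors to a basis
with $v_i\in H_{k_i}$ whose only non-zero pairings are
$(v_i,v_{\nu+i})=1$. Indeed, if $2j\not\equiv D$ we take dual bases in
degrees $j$ and $D-j$. If $2j\equiv D$, the component has even
dimension and we take a hyperbolic basis. Define $\mu_0$ by
$\mu_0v_i=(d_i-\frac d2)v_i$. Then $(\mu_0,f_1)$ is admissible.

For $a,b\in H$ let $a\wedge b$ be the skew-symmetric operator
$f\mapsto(b,f)a-(a,f)b$. It preserves the grading if $a\in H_j$ and
$b\in H_{D-j}$. Fix one orbit $O\subset Z_2$ of multiplication by
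$\zeta$, and let $\beta\in H_D$ be the function equal to $u^D$ on $O$
and to $0$ elsewhere. For $\lambda,s\in\C$ put
\[
X=f_2\wedge\phi_0+Uf_2\wedge\phi_1,\qquad
\mu_{\lambda,s}=e^{sX}(\mu_0+\lambda\,f_1\wedge\beta)e^{-sX},\qquad
\one_s=f_1+sf_2 .
\]

\begin{lemma}\label{family}
The pair $(\mu_{\lambda,s},\one_s)$ is admissible for all $\lambda$ and
$s$.
\end{lemma}
\begin{proof}
Let first $s=0$. The operator $f_1\wedge\beta$ kills $f_1$ and $Uf_1$.
It induces zero on the three quotients of the graded flag
$0\subset\C f_1\subset f_1^\perp\subset H$. On these quotients $\mu_0$
is diagonalizable, with pairwise disjoint spectra. Hence
$\mu_{\lambda,0}$ is diagonalizable and has the same eigenvalues as
$\mu_0$ on every $H_j$. Thus $(\mu_{\lambda,0},f_1)$ is admissible.

For $j=0,1$ we have $XU^jf_1=U^jf_2$, and $XU^jf_2=0$ by
\eqref{moments}. Therefore $e^{sX}$ is an isometry which preserves the
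grading and sends $f_1$ and $Uf_1$ to $\one_s$ and $U\one_s$. Finally,
$(U^3\one_s,\one_s)=0$ by \eqref{moments}, because $f_1$ and $f_2$ have
disjoint supports.
\end{proof}

\subsection{Extending the Frobenius structure}
Let $s\neq0$. The function $\one_s$ has no zeros, so it is cyclic for
$U$. Theorem \ref{init} gives a germ of a semi-simple Frobenius
manifold at a point $p$, with initial data
$(H,U,\mu_{\lambda,s},\one_s)$. Let $v_1,\dots,v_N$ be a basis as in
the definition of admissibility. No $d_i$ equals $1$, so there are
unique flat coordinates with $\pd_i=v_i$ in which $E$ has the form
\eqref{euler}. Since $E(p)=U\one_s=wv_2$, the base point is
$p=(0,1,0,\dots,0)$.

\begin{proposition}\label{extend}
For small $\delta>0$ this germ continues analytically to a conical
Frobenius structure of weight $w$ on
\[
B=\{|x|<1,\ |\tau_i|<\delta\text{ for }i\neq2\}.
\]
\end{proposition}
\begin{proof}
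The structure constants do not depend on $\tau_1$. Expanding them in
$\tau'$ at $x=1$ and using homogeneity, we obtain near $p$
\begin{equation}\label{series}
c_{ijl}=\sum_\alpha c_{ijl}^\alpha\,x^{n(\alpha)}\tau'^\alpha,\qquad
n(\alpha)=\frac1m\Big(k_i+k_j+k_l-D+\sum_{a\geq3}\alpha_a(k_a-L)\Big).
\end{equation}
We claim that $n(\alpha)$ is a non-negative integer whenever
$c^\alpha_{ijl}\neq0$.

Consider the linear map $\sigma\colon\tau_i\mapsto\zeta^{L-k_i}\tau_i$.
It fixes $p$ and preserves $E$. It acts on $H_j$ by $\zeta^{1-j}$, so
it multiplies the unit by $\zeta$ and the metric by $\zeta^{2-D}$.
Therefore
\[
a\bullet'_tb=\zeta^{-1}\sigma^{-1}(\sigma a\bullet_{\sigma t}\sigma b)
\]
is a Frobenius multiplication near $p$ with the same metric, unit and
Euler vector field as $\bullet$. At $p$ we have
$E\bullet'=\zeta^{-1}\sigma^{-1}U\sigma=U$, because $U$ raises the
grading by $1$. By the uniqueness in Theorem \ref{init}, the two
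structures are related by an isometry that fixes $p$ and induces the
identity on $H$. Such an isometry is the identity, so
$\bullet'=\bullet$. In terms of the tensor $c=(c_{ijl})$ this says that
$\sigma^*c=\zeta^{3-D}c=\zeta^{3L-D}c$. Comparing the coefficients of
$\tau'^\alpha$ at $x=1$, we get $n(\alpha)\in\Z$.

If one of $i,j,l$ equals $1$, then $c_{ijl}$ is constant. Otherwise
$k_i+k_j+k_l-D\geq-3m$. By Lemma \ref{spectrum}(1) we have
$n(\alpha)\geq0$ unless $i=j=l=2$ and $\alpha=0$. The corresponding
coefficient is
\[
c_{222}(p)=w^{-3}(U^3\one_s,\one_s)=0 .
\]
This proves the claim.

For small $\delta$ the series \eqref{series} converges absolutely at
$x=1$, $|\tau_a|<\delta$, and hence for all $|x|\leq1$. The axioms of a
Frobenius manifold hold on $B$ by analytic continuation. By
homogeneity, the algebra at a point $(x,\tau')$ with $0<|x|<1$ is
isomorphic to the algebra at the point with coordinates $1$ and
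$x^{(d_a-1)/w}\tau_a$, $a\geq3$. The latter point is close to $p$, so
the algebra is semi-simple if $\delta$ is small. At $x=0$ the algebra
is not semi-simple, by \eqref{local}.
\end{proof}

\subsection{The potentials at the base point}

\begin{proposition}\label{nonzero}
Let $g\geq2$ and $g\equiv1\pmod m$. Then $F^{(g)}(p)$ is a holomorphic
function of $(\lambda,s)\in\C\times(\C\setminus\{0\})$ which is not
identically zero.
\end{proposition}
\begin{proof}
The canonical coordinates of $p$ are the points of $Z$. The normalized
idempotents are $e_u=u^{D/2}\delta_u$, where $\delta_u$ is the
characteristic function of $u$ and we fix a square root of each $u$.
Thus $\rho_u=u^{-D/2}\one_s(u)$. For $u\in Z_1$ this is a non-zero
constant, and for $u\in Z_2$ it is a non-zero multiple of $s$. By
\eqref{Rrec}, the coefficients of $R(z)$ and $T(z)$ are entire
functions of $(\lambda,s)$. In the sum over graphs, poles at $s=0$
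therefore come only from the explicit powers of $\rho_u$ in
\eqref{vertex}.

A vertex of genus $g'$ and valence $n'$ contributes a pole of order at
most
\[
(2g'-2+n')+(3g'-3+n')=5g'-5+2n',
\]
which is a positive number. For a graph with $\epsilon$ edges these
numbers add up to $5g-5-\epsilon$. The order $5g-5$ can be reached only
by a graph without edges, with a label in $Z_2$ and with $l=3g-3$.
Hence
\begin{equation}\label{limit}
\lim_{s\to0}s^{5g-5}F^{(g)}(p)=
C_g\sum_{u\in Z_2}u^{D(g-1)}f_2(u)^{5-5g}\,(R_1f_1)(u)^{3g-3},
\end{equation}
where $R_1$ is computed from $\mu_{\lambda,0}$ and
\[
C_g=\frac1{(3g-3)!}\int_{\Mb_{g,3g-3}}\psi_1^2\cdots\psi_{3g-3}^2 .
\]
The numbers $C_g$ are positive; see \cite{IZ}.

Let $\mu_{uv}$ be the entries of $\mu_{\lambda,0}$ in the basis
$\{\delta_u\}$. By \eqref{Rrec}, the off-diagonal entries of $R_1$ are
$\mu_{uv}/(v-u)$. For $u\in Z_2$ and $v\in Z_1$ the entry $\mu_{uv}$ is
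an affine function of $\lambda$ with slope $-\beta(u)v^{-D}f_1(v)$.
Using \eqref{cauchy}, we find for $u\in Z_2$ that
\[
(R_1f_1)(u)=\sum_{v\in Z_1}\frac{\mu_{uv}f_1(v)}{v-u}
=\lambda\,\beta(u)\frac{u^r}{P_1(u)}+(\text{a term independent of }\lambda).
\]
So \eqref{limit} is a polynomial in $\lambda$, in which the coefficient
of $\lambda^{3g-3}$ is
\[
C_g\sum_{u\in O}
\left(\frac{u^{4D+3r}}{f_2(u)^5\,P_1(u)^3}\right)^{g-1}.
\]
The functions $f_2$ and $P_1$ are constant on $O$, and $m$ divides
$g-1$. Hence the $m$ terms of this sum are equal and non-zero.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Take $m=h-1$ and $D=3L-1$. By Proposition \ref{nonzero} and Baire's
theorem, we can choose $(\lambda,s)$ so that $F^{(g)}(p)\neq0$ for all
$g\geq2$ with $g\equiv1\pmod m$. Let $B$ be the conical Frobenius
manifold of Proposition \ref{extend}.

By Lemma \ref{spectrum} it satisfies \eqref{variance}, and
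$w=m/L\leq1/2$. Since $3-d=1/L$, inequality \eqref{bound} means that
$g<h$. Part (a) follows from Theorem \ref{t2}(c).

Let $p_x=(0,x,0,\dots,0)$, $0<x\leq1$. The function $F^{(g)}$ has
weight $-(g-1)/L$, so
\[
F^{(g)}(p_x)=x^{-(g-1)/m}F^{(g)}(p).
\]
Thus $F^{(g)}$ has a pole for every $g\geq2$ with $g\equiv1\pmod m$, in
particular for $g=h$. This proves (b).

Suppose that some neighborhood of $0$ underlies a convergent CohFT, and
let $\widetilde F$ be its genus-$h$ potential. Near a short segment of
the points $p_x$, $0<x<x_0$, this CohFT is given by a series of the
form \eqref{twist}. Let $\rho$ and $R$ denote the data of Section
\ref{graphs} at $p$. By \eqref{scaling}, the data at $p_x$ are
$x^{-d/(2w)}\rho$ and $R(x^{-1/w}z)$. Formula \eqref{Phi} now gives
\[
x\,\widetilde F(p_x)=\Phi_h\Big(\rho,\ R(z)\exp\Big(\sum_{k\geq1}
x^{(2k-1)/w}a_kz^{2k-1}\Big)\Big).
\]
For fixed $\rho$, the function $\Phi_h$ is a polynomial in finitely
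many coefficients of its second argument. As $x\to0$, the right-hand
side therefore tends to $\Phi_h(\rho,R)=F^{(h)}(p)\neq0$. The left-hand
side tends to $0$, because $\widetilde F$ is holomorphic at the origin.
This contradiction proves (c).
\qed

\medskip
If we take $m=1$ and $D=3L$ instead, the same construction gives
conical Frobenius manifolds with $d=3$. By Theorem \ref{t2}(c) they
underlie convergent CohFTs. Their potentials have weight $0$, so
$F^{(g)}(0)=F^{(g)}(p)$ for all $g\geq2$. In this case Givental's sum
over graphs at $p$ computes the higher genus invariants of the
non-semisimple point itself, and for very general $(\lambda,s)$ none of
them vanishes.

\end{document}
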